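\documentclass[aps,pra,reprint,amsmath,amssymb,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsthm}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Classical simulation of noisy bucket-brigade quantum random access memories in polylogarithmic time via local branch prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Branch pruning speeds up the simulation of a noisy quantum random access memory (QRAM) by predicting the branches that no fault has reached. Its cost is still exponential in the address size $n$ and the word length $k$, and its advantage disappears at strong noise. Here we remove both exponentials for the qubit-encoded bucket-brigade QRAM, under amplitude damping and depolarizing noise of any strength. We sample an exact quantum trajectory implicitly, generating the noise history only where it is inspected. Every address branch of this trajectory, good or bad, acts on the data bus as a product of single-qubit maps followed by a permutation, and we compute it in expected time $\cO((n+k)^3)$, uniformly in the noise rates. Two facts make this possible. The history of a routing qubit can be sampled from the histories of its ancestors alone. Moreover, two branches disagree on only $\cO(n(n+k))$ gates in expectation, because noise strong enough to spread a disagreement also annihilates the branch that carries it. For data-loading inputs, the query fidelity and any Pauli expectation value can therefore be estimated to additive error $\delta$ in expected time $\cO((n+k)^3/\delta^2)$. Coherent superpositions of several bus words per address are also covered. For arbitrary inputs, the computational-basis output can be sampled exactly in worst-case time $\cO((n+k)^3)$.
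\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A quantum random access memory (QRAM) reads a table of $N=2^n$ classical words $m_i\in\{0,1\}^k$ at a superposition of addresses,
\begin{equation}
\sum_{i,y}\alpha_{i,y}\ket{i}\ket{y}\;\longmapsto\;\sum_{i,y}\alpha_{i,y}\ket{i}\ket{y\oplus m_i}.
\label{eq:oracle}
\end{equation}
The bucket-brigade architecture does so with a binary tree of $N-1$ routers in depth $\cO(n+k)$~\cite{glm,chen2023}. Its infidelity is known to grow only polynomially in $n$~\cite{hann,mehta}. These results are upper bounds, and the actual fidelity and output statistics for a given memory and input are found by simulation. Hann \emph{et al.}~\cite{hann} observed that the routing gates and the common Kraus operators preserve the computational basis, so that a trajectory can be computed by evolving each of its $D$ input branches separately. This method is also used to model experiments~\cite{shen}. Wang \emph{et al.}~\cite{wang} introduced pruning, in which only the bad branches, those within reach of a sampled fault, are evolved.

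The closest work to ours is that of Chen \emph{et al.}~\cite{chen2026}, who extended pruning to the qubit encoding under amplitude damping. They derived a product formula for the good branches and gave an exact sampler for a damping layer. Their simulator evolves one reference branch and an expected $\cO(n^3(\varepsilon+\gamma))D$ bad branches, where $\varepsilon$ and $\gamma$ are the depolarizing and damping rates. Three exponential costs remain. The noise history is drawn on the whole tree, every shot handles all $D$ branches, of which data loading has $2^n$, and each bad branch splits into $2^k$ components. The reported speedup at $n=12$ falls from $285$ without noise to $1.00$ at $\varepsilon=\gamma=10^{-3}$. In addition, the pruning criterion is checked numerically and is not proved for multiple faults, and coherence between different bus words at one address is excluded.

Other methods do not remove the dependence on $N$. The technique of Ref.~\cite{bugalho} concerns a network-based architecture. Recent samplers for noisy circuits~\cite{shravan,nelson} run in time polynomial in the number of qubits, which here is about $2N$, and need sufficient accumulated noise.

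In this paper, we simulate the circuit and noise model of Ref.~\cite{chen2026} in time polynomial in $n$ and $k$, at every noise strength. Our main result, Theorems~\ref{thm:product}--\ref{thm:cost}, is that an exact trajectory can be sampled implicitly and that any one of its branches can be computed in product form in expected time $\cO((n+k)^3)$. No division into good and bad branches is needed. Two branches per shot then give a bounded unbiased estimator of the fidelity (Theorem~\ref{thm:fidelity}), and the output distribution can be sampled exactly (Theorem~\ref{thm:sample}). For these tasks the improvement over pruning is exponential in both $n$ and $k$.

Several tools are borrowed. The use of an auxiliary basis state to select jumps comes from Ref.~\cite{chen2026}. Generating a large random object only where it is queried is the idea of Refs.~\cite{ggn,bry}. Estimating overlaps from samples and amplitude ratios follows Van den Nest~\cite{vdn} and the swap estimator of quantum Monte Carlo~\cite{hastings}. The new ingredients are Lemma~\ref{lem:origin}, which makes the QRAM history locally samplable, and Theorem~\ref{thm:dispute}, which bounds the disagreement between two branches at all noise rates.

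Section~\ref{sec:background} fixes the circuit and the noise model. Section~\ref{sec:local} constructs the local sampler of the noise history. Section~\ref{sec:closed} derives the closed form of an arbitrary branch and bounds its disagreement with the reference. Section~\ref{sec:algorithm} gives the running times and the estimators.

\section{Background}
\label{sec:background}

\subsection{Bucket-brigade circuit and schedule}
\label{sec:circuit}

We use the qubit-encoded $(n,k)$-QRAM of Refs.~\cite{chen2023,chen2026}. The tree has layers $l=0,\dots,n-1$. Each node $v$ has a routing qubit $a_v$ and a data qubit $d_v$, both initially $\ket0$. The value $0$ of $a_v$ selects the left child and the value $1$ the right child; in the last layer it selects one of two memory cells. The tree qubits and the $k$ bus qubits are called \emph{sites}. With
\begin{equation}
T=6n+2k,
\end{equation}
a query consists of slices $1,\dots,T-1$, and ``time $t$'' means the end of slice $t$. The gates are as follows.
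\begin{itemize}
\item $A_l$ is a CNOT from address bit $l$ to the root data site. It fires in slices $2l+1$ and $T-2l-1$.
\item $I_l$ swaps $a_v$ and $d_v$ at every node of layer $l$. It fires in slices $3l+2$ and $T-3l-2$.
\item $R_l$, for $l\le n-2$, swaps each $d_v$ of layer $l$ with the data site of the child selected by $a_v$. It fires once in each slice of the form $2r+l+2$ or $T-(2r+l+2)$ with $l<r<n+k$.
\item $B_j$, for $0\le j<k$, swaps bus site $j$ with the root data site. It fires in slice $2n+2j+1$ (entry) and in slice $4n+2j+1$ (exit). An exit precedes an entry in the same slice.
\item $M_j$ applies $Z$ to each $d_v$ of the last layer if bit $j$ of the cell selected by $a_v$ is $1$. It fires in slice $3n+2j+1$.
\end{itemize}
The bus and fetch slices are those listed in Ref.~\cite{chen2026}, and the others express pipelining at one layer per slice. Our proofs are unchanged if $R_l$ also fires in the remaining slices of its parity between $3l+4$ and $T-3l-4$.

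Apart from coinciding bus swaps, the gates of one slice act on disjoint sites. We call the content of $a_v$ between the two firings of $I_l$ the \emph{pointer} of $v$, and say that it is \emph{loaded} in slice $3l+2$. A pointer controls gates only in slices of one parity between $3l+4$ and $T-3l-4$. At time $3n$ every pointer is in place.

A Hadamard wall acts on the bus before the first entry and after the last exit. Except in Sec.~\ref{sec:sampling}, we absorb the walls into the input and output states. Thus $\psi(x)$, with $x=(i,b)$, denotes an input amplitude after the first wall. The ideal output before the second wall is
\begin{equation}
\phi(i,b)=(-1)^{b\cdot m_i}\,\psi(i,b).
\label{eq:ideal}
\end{equation}

\subsection{Noise model and trajectory expansion}
\label{sec:noise}

After the gates of each slice, every tree qubit independently undergoes a channel of the form
\begin{align}
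\ket0\bra0&\mapsto(1-p_0)\ket0\bra0+p_0\ket1\bra1,\nonumber\\
\ket1\bra1&\mapsto p_1\ket0\bra0+(1-p_1)\ket1\bra1,\label{eq:channel}\\
\ket0\bra1&\mapsto\lambda\ket0\bra1,\nonumber
\end{align}
with $\lambda$ real and $\lambda^2\le(1-p_0)(1-p_1)$. The parameters may depend on the slice, the layer, and the type of site, routing or data. The address and bus registers are noiseless.

Let $p$ be the largest value of $p_0$. We assume that for some $\kappa\ge1$,
\begin{equation}
\min(p_0,p_1)\ge p/\kappa
\label{eq:kappa}
\end{equation}
at each routing site in the slice just before it controls a gate.

The model of Ref.~\cite{chen2026} has $\kappa\le2$ for all $\varepsilon,\gamma\in[0,1]$. Depolarizing noise followed by damping gives $p_0=\frac23\varepsilon(1-\gamma)$ and $p_1=p_0+\gamma$. The opposite order gives $p_0=\frac23\varepsilon$ and $p_1=(1-\gamma)p_0+\gamma(1-p_0)\ge p_0/2$. In both cases $\lambda=\sqrt{1-\gamma}\,(1-\frac43\varepsilon)$. The dependence on slice and layer also covers the placement in Appendix~C of that work, where depolarizing noise acts only on the active layers.

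We expand Eq.~\eqref{eq:channel} in the Kraus operators
\begin{align}
E_\uparrow&=\sqrt{p_0}\,\ket1\bra0,\qquad E_\downarrow=\sqrt{p_1}\,\ket0\bra1,\nonumber\\
E_\pm&=\sqrt{\tfrac{1\pm\theta}{2}}\;\diag\bigl(\sqrt{1-p_0},\,\pm\sqrt{1-p_1}\bigr),
\label{eq:kraus}
\end{align}
where $\theta=\lambda/\sqrt{(1-p_0)(1-p_1)}$, or $\theta=1$ if the denominator vanishes. We call $E_\uparrow$ and $E_\downarrow$ \emph{jumps}. They replace the $X$ and $Y$ faults of Ref.~\cite{chen2026} without changing the channel. This choice matters below: of two branches that differ at a site, a jump there annihilates one.

A \emph{record} $e$ specifies a Kraus operator for every tree site and slice, together with a final basis configuration of the tree. It defines an operator $V_e$ on the address and bus. The output state, with the tree traced out, is the trajectory average~\cite{dalibard}
\begin{equation}
\rho=\sum_e\ket{\Psi_e}\bra{\Psi_e},\qquad\ket{\Psi_e}=V_e\ket\psi .
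\label{eq:rho}
\end{equation}
The address only acts as a control, so $V_e=\sum_i\ket i\bra i\otimes V_e^{(i)}$. We call $V_e^{(i)}$ the \emph{branch} of address $i$.

\subsection{Input access and cost model}
\label{sec:access}

We charge unit cost for an arithmetic operation or square root on reals, a uniform random number, a read of a memory bit or noise parameter, and a dictionary operation on a key of $\cO(T)$ bits. Exactness refers to this model.

Write the input of Eq.~\eqref{eq:oracle} as $\sum_i\ket i\ket{\alpha_i}$. It is \emph{$s$-sparse} if each $\ket{\alpha_i}$ has at most $s$ nonzero amplitudes. We assume that we can list these for a given $i$ in time $\cO(s)$ and draw $i$ with probability $\|\alpha_i\|^2$ in time $\cO(n)$. The number of addresses is unrestricted. The input class of Ref.~\cite{chen2026} is $s=1$, and every pure state has $s\le2^k$.

An amplitude $\psi(x)$ then costs $\cO(sk)$, and a draw from $|\psi(x)|^2$ costs $\cO(n+sk)$. To draw $b$ given $i$, apply $H$ to one bus qubit, measure it, and repeat. The state of the remaining qubits never has more than $s$ nonzero amplitudes.

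\section{The local simulation of a noise history}
\label{sec:local}

\subsection{One reference history per trajectory}

Run the circuit on a basis state $x=(i,b)$, and follow the content of each initial site through the swaps. We call it a \emph{token}. It has a \emph{worldline}, the sequence of sites it occupies, and a bit \emph{value} at each time. The $k$ tokens that start on the bus are the \emph{bus tokens}. All others start with value $0$.

Give each token a \emph{tape} of independent uniform numbers $\xi(t),\zeta(t)\in[0,1)$, one pair per slice. Suppose that the token is in the tree with value $y$ after the gates of slice $t$. It jumps to the opposite value if $\xi(t)<p_y$. Otherwise it receives $E_+$ if $\zeta(t)<(1+\theta)/2$, and $E_-$ if not. We call this classical process the \emph{reference history}. Its Kraus operators and final tree configuration form a record $e$, and its final address and bus values form a basis state $z$.

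\begin{proposition}[Single-draw sampling]
\label{prop:draw}
If $x$ is drawn from $|\psi(x)|^2$, then
\begin{equation}
\Pr(e,z)=|\Psi_e(z)|^2 .
\end{equation}
In particular, $e$ has the trajectory distribution $\|\Psi_e\|^2$.
\end{proposition}

\begin{proof}
Every gate and Kraus operator has at most one nonzero entry in each row and column, and so does $V_e$. Hence $V_e\ket x=w_e(x)\ket{\pi_e(x)}$, with $\pi_e$ injective where $w_e\ne0$. The reference history selects $E$ with probability $\|E\ket y\|^2$, and the gates contribute only signs. It therefore produces $e$ with probability $|w_e(x)|^2$, and then $z=\pi_e(x)$. By injectivity, $\Psi_e(z)=w_e(x)\psi(x)$.
\end{proof}

The sampler of Ref.~\cite{chen2026} draws a new auxiliary configuration from the whole state in every layer. Proposition~\ref{prop:draw} uses one draw from the input instead. The reference history is nevertheless exponentially large. Stray excitations appear throughout the tree, become pointers, and redirect other excitations. We must answer questions about this history without generating all of it.

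\subsection{Origin of a pointer}

To find the value of a pointer, one can trace its token backward. This requires other pointers, including some outside its ancestral line, so the recursion can branch. The next lemma avoids the recursion. The ancestors alone determine the layers that the token visits, and the noise parameters do not distinguish the nodes of a layer.

\begin{lemma}[Origin lemma]
\label{lem:origin}
Let $u_0,\dots,u_l=v$ be the path from the root to a node $v$. Let $h$ be the largest index in $\{1,\dots,l\}$ such that the pointer of $u_{h-1}$ does not select $u_h$ in slice $2l+h+1$, with $h=0$ if there is none. Put $g=\lfloor(l+h)/2\rfloor$. Whatever values the pointers take, the token loaded into $a_v$ moves as follows.
\begin{enumerate}
\item[(a)] Before time $2l+2h-g$ it rests in layer $g$, on a data site if $l+h$ is even and on a routing site if $l+h$ is odd.
\item[(b)] At time $2l+h-f$, for $0\le f\le g-h$, it is on a data site of layer $h+f$.
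\item[(c)] At time $2l+f+1$, for $h\le f\le l$, it is on $d_{u_f}$.
\end{enumerate}
It is never a bus token. Before loading, it meets no address CNOT if $h>0$, and only $A_l$ if $h=0$.
\end{lemma}

\begin{proof}
We follow the token backward. It is on $d_v$ at time $3l+1$, just before $I_l$. For $1\le f\le l$, slice $2l+f+1$ contains $R_{f-1}$. If $f>h$, this gate brought the token from $d_{u_{f-1}}$ to $d_{u_f}$, which proves (c). In slice $2l+h+1$ the token did not move: for $h>0$ its parent selected the other child, and for $h=0$ the gate at the root was $A_l$. This proves (b) for $f=0$.

Suppose that (b) holds for some $f<g-h$. The slice $2l+h-f$ equals $2r+(h+f)+2$ with $r=l-f-1$, and $r>h+f$ because $2f+2\le l-h$. So $R_{h+f}$ fired in that slice. Whichever child was selected, the token came from a data site of layer $h+f+1$. This proves (b).

For $f=g-h$, the time in (b) is $3g$ if $l+h$ is even and $3g+2$ if it is odd. In the even case no gate has yet touched layer $g$. In the odd case the gate $I_g$ of slice $3g+2$ took the token from a routing site that no earlier gate touches. This proves (a), and shows that the token started in the tree. Finally, it visits the root data site before loading only if $h=0$, and then only at times $2l$ and $2l+1$.
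\end{proof}

Exactly one node of layer $l$ has $h=0$. We call it $v_l$. It is reached from the root by following, for $f=0,\dots,l-1$, the pointer in layer $f$ as it stands in slice $2l+f+2$.

\subsection{Generating the history on demand}
\label{sec:demand}

We use the principle of deferred decisions~\cite{motwani}. Suppose that independent, identically distributed tapes are exposed one at a time, and that the choice of the next unexposed tape depends only on those already exposed. Then each tape, conditioned on its predecessors, has the original distribution.

\begin{lemma}[Relabeling]
\label{lem:relabel}
Fix $x$, and let $\eta_q$ be the tape of the token that occupies site $q$ at time $3n$. The tapes $\eta_q$ are independent and have the original distribution.
\end{lemma}

\begin{proof}
Expose the tapes of the pointers layer by layer. All controls used up to slice $3l+2$ lie in layers $0,\dots,l-1$. The tapes exposed for those layers therefore determine which tokens are loaded in layer $l$, and along which worldlines. These tokens are unexposed, because the earlier pointers are still in place. Their tapes then determine their values. After the last layer the position of every token at time $3n$ is known, and we expose the remaining tapes in a fixed order of sites. Deferred decisions gives the claim.
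\end{proof}

We may thus regard the $\eta_q$ as the source of randomness, drawing each when it is first needed and storing it. Call an entry $\xi(t)<p$ a \emph{mark}. Every upward jump occurs at a mark. A tape has at least one mark with probability
\begin{equation}
\omega=1-(1-p)^{T-1}\le\min(1,pT).
\end{equation}
Three procedures give access to the history.

\emph{Opening a node.} Let $v$ lie in layer $l$, with its ancestors already open and $v_l$ known. Toss a coin of bias $\omega$ to decide whether $\eta_{a_v}$ has a mark. If it has none and $v\ne v_l$, then the pointer is always $0$ by Lemma~\ref{lem:origin}, and we stop at cost $\cO(1)$. Otherwise, draw the tape conditioned on the coin and find $h$ from the ancestors. Lemma~\ref{lem:origin} gives the layer and site type of the token in every slice before loading, and hence its noise parameters. We then compute all values of the pointer from the tape. This case costs $\cO(T)$.

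\emph{Setup.} Find and open $v_0,v_1,\dots,v_{n-1}$ in this order, each by a walk from the root that opens the nodes it visits. At most $n^2$ nodes are opened.

\emph{Tracing a token.} Start at any time from a bus site, or from a site of an open node or one of its children. Follow the token forward and backward, opening every node it visits. Each move depends only on the schedule and on the pointer of the current node or its parent. The position $q$ at time $3n$ identifies the tape $\eta_q$. Draw this tape if necessary, conditioned on its coin if that was tossed. The tape and the worldline give every value and Kraus operator of the token. A trace opens at most $T$ nodes and otherwise costs $\cO(T)$.

By Lemma~\ref{lem:relabel}, all answers are jointly distributed as in one complete reference history.

\section{Closed-form prediction of an arbitrary branch}
\label{sec:closed}

\subsection{Product structure}

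Fix a reference history with input $x=(i,b)$ and record $e$, and fix any address $i'$. We compute $V_e^{(i')}$ by following only the places where it can differ from the reference.

To do so we \emph{flag} certain reference tokens. A flagged token is traced and stays flagged. It carries a \emph{label}, which describes the content of its current site in branch $i'$. A label is either a bit or a symbol $j$. The symbol stands for input bus qubit $j$, together with the $2\times2$ matrix $N_j$ applied to it so far. We also keep a scalar $c$. Applying an operator to the symbol $j$ multiplies $N_j$ from the left. Applying it to a bit updates the bit and multiplies $c$ by the matrix element.

A pointer is \emph{disputed} if its token is flagged and its label differs from its reference value. A routing or fetch gate at a single node is disputed if its pointer is.

\medskip
\noindent\textbf{Algorithm 1 (prediction of branch $i'$).} Set $c=1$. Flag each bus token $j$ with the symbol $j$, and set $N_j$ to the identity. For each slice, perform steps 1--3, and then finish with step 4.
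\begin{enumerate}
\item \emph{Flags.} If some $A_l$ fires, flag the token on the root data site. For each disputed gate, flag the tokens on its data sites, of which there are three for routing and one for a fetch. A newly flagged token takes its reference value as its label.
\item \emph{Gates.} Labels move with their tokens, except at a disputed routing gate. There the labels are permuted according to the label of the pointer, and are then attached to the reference tokens on their new sites. At $A_l$, apply $X^{i'_l}$ to the label on the root data site. At a fetch on a flagged token, apply the phase gate of branch $i'$ to the label, and divide $c$ by the sign acquired there by the reference.
\item \emph{Noise.} For each flagged token in the tree, apply its Kraus operator to its label, and divide $c$ by the matrix element acquired by the reference. If a jump annihilates a bit label, stop and return $0$.
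\item \emph{Output.} Project the label of each flagged token in the tree onto its final reference value. Flag the tokens on the bus and read their labels.
\end{enumerate}

\begin{theorem}[Closed form of every branch]
\label{thm:product}
Algorithm~1 computes $V_e^{(i')}/w_e(x)$. The result is zero, or it is described by a set $S\subseteq\{0,\dots,k-1\}$, an injection $\sigma$ from $S$ to the bus sites, and bits $\tau_j$ and $o_j$, as
\begin{align}
\frac{\bra{b'}V_e^{(i')}\ket{b''}}{w_e(x)}
={}&c\prod_{j\in S}\bra{b'_{\sigma(j)}}N_j\ket{b''_j}\nonumber\\
&\times\prod_{j\notin S}\bra{\tau_j}N_j\ket{b''_j}
\prod_{j\notin\sigma(S)}\delta_{b'_j,o_j}.
\label{eq:product}
\end{align}
Each $N_j$ has at most one nonzero entry in each row and column.
\end{theorem}

\begin{proof}
Consider the product of the gates and Kraus operators applied so far at address $i'$, as a map from the input bus to all sites. Divide it by the amplitude accumulated so far by the reference, which is nonzero. We show by induction that the result is $c$ times a tensor product over sites. The factor at a site is the reference basis state if its token is unflagged, the basis state of the label if the label is a bit, and $N_j$ if the label is the symbol $j$.

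This holds initially, and flagging preserves it. As long as it holds, the symbols move as the bus tokens of branch $i'$. By Lemma~\ref{lem:origin}, applied to that branch, no symbol is loaded as a pointer. Every control is therefore a bit, and every gate acts as a permutation of sites or as a single-qubit operator.

Unconditional swaps and undisputed routing gates permute the sites in the same way in both branches. At a disputed routing gate all three data tokens are flagged, and step 2 applies the correct permutation. The target of $A_l$ is flagged. A fetch on an unflagged token is undisputed, so it contributes the same sign to both branches. A Kraus operator on an unflagged token likewise contributes the same matrix element and the same new value. These contributions cancel in the ratio, and steps 2 and 3 apply all the others.

Step 4 projects the tree onto the configuration specified by $e$. Let $S$ be the set of symbols that end on the bus, and let $\sigma$ give their positions. Let $\tau_j$ be the reference value onto which any other symbol $j$ is projected, and let $o_j$ be the bit on a bus site $j$ that holds no symbol. This gives Eq.~\eqref{eq:product}. Each $N_j$ is a product of $X$, $Z$, and the operators of Eq.~\eqref{eq:kraus}, which proves the last claim.
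\end{proof}

For pure damping and a record without jumps, every symbol returns to its own bus site and $N_j$ equals $\diag(1,\pm(1-\gamma)^n)$, with the sign set by the memory. Restoring the Hadamard walls gives the good-branch data formula of Ref.~\cite{chen2026}. Equation~\eqref{eq:product} also covers bus qubits that are lost in the tree, return to the wrong site, or read the wrong cells, for any number of faults.

\subsection{Spreading versus annihilation}

Let $G$ be the number of disputed gates that Algorithm~1 processes. Without noise, disputes are confined to the two routing paths. With noise they can multiply. A stray excitation that meets a disputed gate is routed differently in the two branches, and can then become a disputed pointer in a deeper layer. However, a jump at any disputed pointer stops the algorithm. The first effect is small for $p\lesssim n^{-2}$, and the second controls all larger $p$.

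\begin{theorem}[Disagreement bound]
\label{thm:dispute}
For all fixed $x$ and $i'$, with the expectation over the tapes,
\begin{equation}
p\,\E[G]\le\kappa,\qquad\E[G]\le9\kappa nT .
\end{equation}
\end{theorem}

\begin{proof}
A diagonal Kraus operator changes neither a value nor a bit label. A jump changes both or stops the algorithm. Hence a pointer keeps its status, disputed or not, for as long as it is in place and the algorithm runs.

For the first bound assume $p>0$, and put $\mu=p/\kappa$. After the gates of slice $t$, let $K_t$ be the number of disputed pointers that control a gate in slice $t+1$. Set $K_t=0$ if the algorithm has already stopped. Condition on the entries of the original tapes for all slices before $t$. This fixes $K_t$. Let $\varrho_t$ be the conditional probability of stopping in slice $t$. By Eq.~\eqref{eq:kappa}, each of the $K_t$ pointers jumps independently with probability at least $\mu$, so
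\begin{equation}
1-\varrho_t\le e^{-\mu K_t}\le\frac1{1+\mu K_t}.
\end{equation}
Thus $\mu K_t(1-\varrho_t)\le\varrho_t$. The conditional mean number of disputed gates processed in slice $t+1$ is $K_t(1-\varrho_t)$. The algorithm stops at most once, so
\begin{equation}
\mu\,\E[G]\le\sum_t\E[\varrho_t]\le1 .
\end{equation}
This is the first bound. If $n^2p>1/54$, it gives $\E[G]\le54\kappa n^2\le9\kappa nT$.

It remains to treat $n^2p\le1/54$. Let $P$ be the number of pointers that are disputed when loaded. Each controls at most $T/2$ gates, so $G\le TP/2$. All loading takes place in slices $1,\dots,3n-1$, and we now consider only these slices.

Let $\mathcal L$ be the set of tokens flagged up to the end of these slices, omitting the bus tokens with $j\ge n$, which have not entered the tree. It contains at most $n$ bus tokens and $n$ tokens flagged at address CNOTs. Each disputed pointer controls at most $3n/2$ gates in these slices, and each gate flags at most three tokens. Hence
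\begin{equation}
|\mathcal L|\le2n+\tfrac92\,nP .
\label{eq:L}
\end{equation}

Let $U$ be the total number of marks in these slices on the tapes of $\mathcal L$. Run the algorithm, exposing the tape of a token when it is first flagged or loaded. The exposed tapes determine all worldlines, flags, and labels so far, and therefore the next token to be flagged. That token lies on a data or bus site, and no pointer has left its routing site, so its tape is still unexposed. By deferred decisions,
\begin{equation}
\E[U]\le3np\,\E|\mathcal L| .
\label{eq:U}
\end{equation}

We next bound $P$ by $U$. A flagged non-bus token of value $1$ has met an address CNOT or has jumped upward. At any moment there are therefore at most $n+U$ such tokens. The number of labels equal to the bit $1$ can increase in three ways: at one of the $n$ CNOTs, at an upward jump of a flagged token, or when a token of value $1$ is flagged. In the last case the token is not a bus token and has met no CNOT, since it would otherwise be flagged already. It thus had a mark before it was flagged. No mark is counted twice, so there are at most $n+U$ labels equal to the bit $1$.

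After the last gates processed in these slices, all $P$ pointers are still disputed. Each is a flagged non-bus token whose value or label is $1$. Hence
\begin{equation}
P\le2(n+U).
\label{eq:P}
\end{equation}
Equations~\eqref{eq:L}--\eqref{eq:P} give
\begin{equation}
\E[P]\le2n+12n^2p+27n^2p\,\E[P].
\end{equation}
Since $P<2^n$ and $27n^2p\le\frac12$, we obtain $\E[P]\le4n+\frac49\le5n$. Therefore $\E[G]\le\frac52nT$.
\end{proof}

\section{Algorithm and complexity}
\label{sec:algorithm}

\subsection{Cost of a branch}

\begin{theorem}[Local simulation of a trajectory]
\label{thm:cost}
For every memory and all fixed $x$ and $i'$, the setup of Sec.~\ref{sec:demand} followed by Algorithm~1 takes expected time and space $\cO(\kappa T^3)$. For amplitude damping and depolarizing noise this is $\cO((n+k)^3)$, with a constant independent of $\varepsilon$ and $\gamma$.
\end{theorem}

\begin{proof}
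The algorithm flags $k$ tokens at the start, at most $k$ at the end, at most $2n$ at address CNOTs, and at most $3G$ at disputed gates. The total is at most $T+3G$. Each flagged token costs one trace and $\cO(1)$ operations per slice. The number of opened nodes is therefore
\begin{equation}
W\le n^2+T(T+3G).
\end{equation}
The tape $\eta_{a_v}$ is not inspected before $v$ is opened, so the expected number of opened nodes with a marked tape is $\omega\,\E[W]$. These nodes and the $n$ nodes $v_l$ cost $\cO(T)$ each, and the others cost $\cO(1)$. The expected time is thus
\begin{equation}
\cO\Bigl((1+\omega T)\bigl(T^2+T\,\E[G]\bigr)\Bigr).
\end{equation}
Since $\omega\le1$, the terms without $G$ are $\cO(T^3)$. Theorem~\ref{thm:dispute} gives $T\,\E[G]\le9\kappa nT^2$ and
\begin{equation}
\omega T^2\,\E[G]\le T^3\,p\,\E[G]\le\kappa T^3 .
\end{equation}
The space is bounded by the time.
\end{proof}

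The bound also holds when $i'$ is random, provided that it is independent of the tapes given $x$. Several branches of one trajectory are obtained by repeating the computation and reusing the random numbers already drawn. They share the factor $1/w_e(x)$, so their relative amplitudes and phases are exact. If the whole trajectory is wanted, all $D$ branches are obtained in the form of Eq.~\eqref{eq:product} in expected time $\cO(\kappa DT^3)$. The next two subsections show that the usual outputs of a simulation do not need this.

\subsection{Fidelity and observables}

\begin{theorem}[Fidelity estimation]
\label{thm:fidelity}
For an $s$-sparse input, let $Q$ be the query fidelity $F=\bra\phi\rho\ket\phi$, or the expectation value of a Pauli string on the output address and bus. A random variable $Y\in[-1,1]$ with $\E[Y]=Q$ can be sampled in expected time $\cO(\kappa T^3+sk)$. Consequently, $Q$ can be estimated to additive error $\delta$, with failure probability at most $\nu$, in expected time
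\begin{equation}
\cO\bigl((\kappa T^3+sk)\,\delta^{-2}\log(2/\nu)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Draw $x$ from $|\psi|^2$, start a reference history, and find $z$ by tracing the $k$ tokens that end on the bus. This costs $\cO(T^3+sk)$. For the fidelity, draw $z'$ independently from $|\phi|^2=|\psi|^2$, and put
\begin{equation}
u=\Psi_e(z)\,\phi(z'),\qquad u'=\Psi_e(z')\,\phi(z).
\end{equation}
By Proposition~\ref{prop:draw}, the triple $(e,z,z')$ has probability $|u|^2$. Define
\begin{equation}
Y=\frac{2\,\mathrm{Re}(\bar u\,u')}{|u|^2+|u'|^2}\in[-1,1],
\label{eq:Y}
\end{equation}
with $Y=0$ if the denominator vanishes. Exchanging $z$ and $z'$ exchanges $|u|$ and $|u'|$ and leaves $Y$ unchanged. Summing over all triples gives
\begin{align}
\E[Y]&=\sum\tfrac12\bigl(|u|^2+|u'|^2\bigr)Y=\sum\mathrm{Re}(\bar u\,u')\nonumber\\
&=\sum_e|\langle\phi|\Psi_e\rangle|^2=F .
\label{eq:mean}
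\end{align}

A Pauli string remains one under the Hadamard wall. Write its action as $O\ket z=\chi(z)\ket{z'}$, where $z\mapsto z'$ flips a fixed set of bits, $|\chi(z)|=1$, and $\chi(z')=\overline{\chi(z)}$. Put $u=\chi(z)\Psi_e(z)$ and $u'=\Psi_e(z')$. The pair $(e,z)$ has probability $|u|^2$, and the same exchange argument gives $\E[Y]=\sum_e\bra{\Psi_e}O\ket{\Psi_e}=\mathrm{Tr}(O\rho)$.

In both cases $Y$ is unchanged if $\Psi_e$ is divided by $w_e(x)$. We know $\Psi_e(z)/w_e(x)=\psi(x)$. To find $\Psi_e(z')/w_e(x)$ for $z'=(i',b')$, run Algorithm~1 at $i'$. Given $x$, this address is independent of the tapes, so Theorem~\ref{thm:cost} applies. In Eq.~\eqref{eq:product} at most one input word $b''$ contributes to $b'$, and it is found in time $\cO(k)$. The required amplitudes of $\psi$ and $\phi$ cost $\cO(sk)$. Finally, by Hoeffding's inequality the mean of $\lceil2\delta^{-2}\ln(2/\nu)\rceil$ independent samples has the stated accuracy.
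\end{proof}

The fidelity estimator has variance at most $1-F^2\le2(1-F)$. A relative error $\delta$ in the infidelity therefore needs $\cO(\delta^{-2}/(1-F))$ shots at constant confidence. This is the same order as the general bound for an average of complete trajectory fidelities.

\subsection{Exact sampling of the output}
\label{sec:sampling}

We now restore the Hadamard walls and measure the address and bus in the computational basis. Neither sparsity nor Eq.~\eqref{eq:kappa} is needed.

\begin{theorem}[Output sampling]
\label{thm:sample}
For any input state, pure or mixed, one computational-basis sample $(i,y)$ of the input can be converted into an exact computational-basis sample of the noisy output in worst-case time $\cO(T^3)$.
\end{theorem}

\begin{proof}
The address is only a control, so we may measure it first and fix $i$. Expand the noise in Kraus operators on the non-bus tokens, and keep the full channel on the bus tokens. By Lemma~\ref{lem:origin} and induction over the slices, the state is then a mixture with the following property. In each term, all tokens have definite positions, the non-bus tokens have definite values, and the bus tokens have undergone a product of single-qubit channels. These channels preserve the trace. The weights of the mixture are therefore those of the non-bus tokens in the reference history, whatever the state of the bus.

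Fix one term. The second wall followed by the readout measures $X$ on each bus site. A non-bus token gives an independent uniform bit, and a bus token left in the tree is traced out.

Suppose that bus token $j$ ends on bus site $\sigma(j)$. Let $\Lambda_j$ be the product of the parameters $\lambda$ along its worldline, and let $\varphi_j$ be the parity of the memory bits that it fetched. In the Heisenberg picture, Eq.~\eqref{eq:channel} maps $X$ to $\lambda X$, a gate $Z$ maps it to $-X$, and an address CNOT leaves it unchanged. Pulled back through the first wall, the effect for the outcome $y'\in\{0,1\}$ on site $\sigma(j)$ is
\begin{equation}
\tfrac12\bigl[1+(-1)^{y'+\varphi_j}\Lambda_jZ_j\bigr].
\end{equation}
All these effects are diagonal, so only the computational-basis distribution of the input matters. Given the input word $y$, site $\sigma(j)$ shows the bit $y_j\oplus\varphi_j$, flipped independently with probability $(1-\Lambda_j)/2$.

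To sample the term, perform the setup and trace the $k$ bus tokens. Their worldlines do not depend on their values. At most $n^2+kT$ nodes are opened, each at cost $\cO(T)$.
\end{proof}

\begin{table*}[t]
\caption{Pruned and local simulation of the qubit encoding under damping and depolarizing noise. Here $T=6n+2k$, $D\le2^n$ is the number of input addresses, and $B$ is the number of bad branches.}
\label{tab:compare}
\begin{tabular}{lcc}
\toprule
 & Pruning~\cite{chen2026} & This work\\
\midrule
Noise history & Drawn on the whole tree & Drawn on demand\\
Product closed form & Good branches & All branches\\
One bad branch & $2^k$ components evolved explicitly & Expected time $\cO(T^3)$\\
Branches per fidelity shot & $D$, of which $B+1$ are evolved & Two\\
One output sample & One complete trajectory & Worst-case time $\cO(T^3)$\\
Coherent bus words per address & One & Any $s$, at additive cost $\cO(sk)$\\
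\bottomrule
\end{tabular}
\end{table*}

Table~\ref{tab:compare} compares the two simulators. Our bounds are asymptotic, and we report no implementation or timings. Pruning may remain faster for small trees, or when the complete state is required and nearly all branches are good.

\section{Conclusion and outlook}
\label{sec:conclusion}

A noisy query to the qubit-encoded bucket-brigade QRAM involves exponentially many qubits and, at a fixed depolarizing rate, exponentially many faults. We have shown that any one branch of an exact trajectory can nevertheless be computed in expected time $\cO((n+k)^3)$. The pointers can be sampled from their ancestors, the bus qubits never act as controls, and the disagreement between two branches either stays small or annihilates one of them. Fidelities, Pauli expectation values, and output samples follow at a cost polylogarithmic in the memory size, for every damping and depolarizing rate.

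Three extensions remain open. Noise rates that vary between the nodes of a layer would make a pointer depend on the actual nodes visited by its token, which Lemma~\ref{lem:origin} does not determine. Pure bit-flip noise is not of the form~\eqref{eq:channel}, so the annihilation argument of Theorem~\ref{thm:dispute} does not apply to it. The qutrit encoding uses a conditional loading gate and would need a different origin lemma. It would also be useful to apply local prediction to protocols with several queries, such as the error filtration studied in Ref.~\cite{wang}.

\end{document}
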